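\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ent}{H}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bits}{\{0,1\}}

\title{A Nonlinear Upper Bound on the Binary Deletion Channel Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best published converses for the binary deletion channel at high
deletion probability are straight lines: Soysal proved $C(d)\le(1-d)/4$,
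and Papailiopoulos obtained the coefficient $0.2218$. We determine the order
at which capacity departs from a line. With
$c_*=\lim_{d\uparrow1}C(d)/(1-d)$, we prove
$C(d)=c_*(1-d)+\Theta((1-d)^2)$, with explicit constants on both sides.
We also obtain $C(d)\le0.218(1-d)$ and
$C(d)\le0.212(1-d)+0.9(1-d)^2$ for every $14/15\le d<1$, and we replace the
$O(\log n/n)$ finite-block correction in the quarter bound by $4/n$.
The proof discards each surviving bit that closely follows a kept bit of the
same value. What remains is exactly the output of a less noisy deletion
channel on a shorter input, and the discarded bits carry little information.
The numerical bounds take two certified values of Papailiopoulos as input.
The second-order theorem uses no numerical certificate.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

A binary deletion channel drops each transmitted bit with probability $d$,
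independently of the others, and leaves no mark where a bit was dropped.
Its capacity $C(d)$ is unknown for every $0<d<1$. The ratio $C(d)/(1-d)$ is
nonincreasing~\cite{RD}, and its limit
\[
 c_*=\lim_{d\uparrow1}\frac{C(d)}{1-d}
\]
exists~\cite{Dalai} and is positive~\cite{MD}.

The strongest converses for large $d$ come from a large computation at one
deletion probability $d_0$. Monotonicity then carries the result to all
$d\ge d_0$ with an unchanged coefficient. This paper improves that second
step. We give a comparison in which the coefficient decreases, and we show
that the departure of $C(d)$ from its limiting line has order exactly
$(1-d)^2$.

Logarithms without a subscript are natural, and entropies and mutual
informations are in nats. Capacities and code rates are in bits. Put
\begin{equation}\label{eq:kappa}
 \kappa(d)=\begin{cases}
 0.2324,&13/20\le d<7/10,\\
 0.2218,&7/10\le d<14/15,\\
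 \min\{0.218,\ 0.212+0.9(1-d)\},&14/15\le d<1.
 \end{cases}
\end{equation}
The first two values are due to Papailiopoulos~\cite{Pap}. The third line
is new.

\begin{theorem}[Improved coefficient and finite-block converses]\label{thm:main}
Let $d\in[13/20,1)$ and $n\ge1$, and write
$\beta_n=\frac12\log_2\bigl(2\pi e\,(nd(1-d)+\frac1{12})\bigr)$.
\begin{enumerate}[label=(\roman*)]
\item For any random $X\in\bits^n$ with channel output $Y$,
\begin{equation}\label{eq:main-info}
 \frac{I(X;Y)}{n\log2}\le\kappa(d)(1-d)+\frac{\beta_n}{n}
 \le\frac{1-d}{4}+\frac4n.
\end{equation}
\item For any code of length $n$, rate $R_n$, and average error $P_e$,
\begin{equation}\label{eq:main-code}
 (1-P_e)R_n\le\kappa(d)(1-d)+\frac{\beta_n+1}{n}
 \le\frac{1-d}{4}+\frac5n.
\end{equation}
\item $C(d)\le\kappa(d)(1-d)$. In particular, $c_*\le0.212$.
\item Codes with lengths $n_j\to\infty$ and vanishing error satisfy
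$\limsup_jR_{n_j}\le\kappa(d)(1-d)$.
\end{enumerate}
\end{theorem}

The second theorem shows that a linear term plus a quadratic term is the
correct shape for such a bound.

\begin{theorem}[Two-sided estimate]\label{thm:second}
Let $0<d<1$ and $\lambda=\log(1/d)$. Then
\begin{equation}\label{eq:second-upper}
 C(d)\le c_*\lambda+\frac{\lambda^2/2+\lambda^3}{\log2}.
\end{equation}
If $\lambda\le1/2$, then also
\begin{equation}\label{eq:second-lower}
 C(d)\ge c_*\lambda-\frac{\lambda^3}{\log2}
 \left(1.1+\frac14\log\frac1\lambda\right).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:order}
As $d\uparrow1$,
\[
 0<\frac{c_*}{2}\le\liminf\frac{C(d)-c_*(1-d)}{(1-d)^2}
 \le\limsup\frac{C(d)-c_*(1-d)}{(1-d)^2}
 \le\frac{c_*}{2}+\frac1{2\log2}.
\]
\end{corollary}
\begin{proof}
Substitute $\lambda=(1-d)+(1-d)^2/2+O((1-d)^3)$ in
Theorem~\ref{thm:second}.
\end{proof}

\subsection{Relation to previous bounds}
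Working with the auxiliary channels of Fertonani and Duman~\cite{FD},
Rubinstein and Con~\cite{RC} reached the coefficient $0.3745$, and Pinto and
Ribeiro~\cite{PR} reached $0.3578$. Soysal~\cite{Soysal} proved the
coefficient $1/4$ for $d\ge13/20$ by a potential certificate verified in
Lean. The corrections in that paper corresponding to \eqref{eq:main-info}
and \eqref{eq:main-code} are $(\log_2(n+1)+1)/n$ and $(\log_2(n+1)+2)/n$.
The computer-assisted enclosure of Papailiopoulos~\cite{Pap} gives
$0.22176\ldots$ for $d\ge0.7$, the smallest published coefficient we know.
Theorem~\ref{thm:main} lowers it for all $d\ge14/15$.

Mitzenmacher and Drinea~\cite{MD} bounded $C(d)/(1-d)$ from below by the
normalized capacity of a Poisson repeat channel. Aghajan and
Duman~\cite{AD} proved that the two normalized capacities have the same
limit, by duplicating the bits of a deletion output. Our proof of
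\eqref{eq:second-upper} uses their coupling and adds a quadratic estimate of
the information that duplication destroys.

Several other ingredients are classical. Modifying a deletion pattern and
paying for the modification in entropy appears in~\cite{KM}. Counters with
dead time are treated in~\cite{Feller}, and the inversion of thinning for
renewal processes in~\cite{Yannaros}. The positivity argument in
Lemma~\ref{lem:thin} is the usual nonoscillation criterion for delay
equations~\cite{GL}.

\subsection{Outline of the proof}
Section~\ref{sec:model} places the zeros and the ones of the input on two
separate axes, and Section~\ref{sec:entropy} collects three entropy
inequalities. Section~\ref{sec:counter} selects a subset of the survivors on
each axis and shows that it is a thinning at a smaller deletion probability.
Section~\ref{sec:compare} bounds the information in the other survivors by
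the supremum of a function of one integer. Section~\ref{sec:second} proves
Theorem~\ref{thm:second}, and Section~\ref{sec:complete} proves
Theorem~\ref{thm:main}. The appendices bound the supremum for two choices of
parameters.

\section{Channel model, two axes, and known inputs}\label{sec:model}

\subsection{Words and gaps}
Throughout, $p=1-d$, and $W_d$ denotes the deletion channel. For
$x\in\bits^n$ and $b\in\bits$, number the occurrences of $b$ in $x$ by
$1,\ldots,n_b$. Given $S_0,S_1\subseteq\Z$, let $x[S_0,S_1]$ be the
subsequence that keeps the $i$th occurrence of $b$ exactly when $i\in S_b$.
A \emph{Bernoulli$(p)$ set} contains each integer independently with
probability $p$. If $\xi_0,\xi_1$ are independent Bernoulli$(p)$ sets, then
$x[\xi_0,\xi_1]$ has law $W_d(\cdot\mid x)$.

Fix $x$ and $S_0$, and suppose that $m$ zeros are kept. They divide the
sites $1,\ldots,n_1$ into consecutive, possibly empty intervals
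$I_0,\ldots,I_m$, which we call \emph{gaps}. For every $S_1$,
\begin{equation}\label{eq:gaps}
 x[S_0,S_1]=1^{N_0}\,0\,1^{N_1}\,0\cdots0\,1^{N_m},
 \qquad N_j=|S_1\cap I_j|.
\end{equation}
The word and the list $(N_0,\ldots,N_m)$ determine each other. Sites larger
than $n_1$ are assigned the gap index $m+1$. The same definitions apply with
the two bit values exchanged.

\subsection{Results used without proof}
Let $\mathcal I_n(d)$ be the maximum of $I(X;Y)$ over laws on $\bits^n$.
Dobrushin's theorem~\cite{Dob} states that
$\mathcal I_n(d)/n\to(\log2)C(d)$. We use the monotonicity of $C(d)/(1-d)$
from~\cite{RD}. Finally, the main theorem of~\cite{Pap} and its table of
representative values give
\begin{equation}\label{eq:anchors}
 C(0.6)\le0.092932209,\qquad C(0.7)\le0.066529623.
\end{equation}
These two inequalities enter only in Section~\ref{sec:complete}.

\section{Entropy inequalities used in the proof}\label{sec:entropy}

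\begin{lemma}[Description bound]\label{lem:describe}
Let $A,B$ be discrete, let $X$ be a function of $\Gamma$, and let
$K(\cdot\mid B)$ be a conditional law. Then
\[
 I(X;A\mid B)\le\E\log\frac{\Prob(A\mid\Gamma,B)}{K(A\mid B)}.
\]
\end{lemma}
\begin{proof}
The right side equals $I(\Gamma;A\mid B)$ plus an average relative entropy,
and $I(\Gamma;A\mid B)\ge I(X;A\mid B)$.
\end{proof}

\begin{lemma}[Inputs of random length]\label{lem:random}
Fix $d_0<1$ and $\rho>0$. If a random word $Z$ has $\E|Z|\le\rho n$, and $Y$
is its output under $W_{d_0}$, then
$I(Z;Y)\le\rho n(\log2)C(d_0)+o(n)$, uniformly in the law of $Z$.
\end{lemma}
\begin{proof}
We have $I(Z;Y)\le\Ent(|Z|)+\E\,\mathcal I_{|Z|}(d_0)$ and
$\Ent(|Z|)\le1+\log(1+\rho n)$. For every $\varepsilon>0$, Dobrushin's
theorem gives
$\mathcal I_j(d_0)\le j((\log2)C(d_0)+\varepsilon)+O_\varepsilon(1)$
for all $j$.
\end{proof}

The next lemma is the block comparison of~\cite{FD}, with the entropy of the
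output length bounded through its variance.

\begin{lemma}[From capacity to finite blocks]\label{lem:block}
$\mathcal I_n(d)/\log2\le nC(d)+\beta_n$.
\end{lemma}
\begin{proof}
Transmit $j$ independent copies of a maximizing input. The concatenated
output and the $j$ output lengths determine the separate outputs, so
$\mathcal I_{jn}(d)\ge j\mathcal I_n(d)-j\Ent(\Bin(n,p))$. Divide by $j$ and
let $j\to\infty$. An integer variable of variance $v$ has entropy at most
$\frac12\log(2\pi e(v+\frac1{12}))$; see~\cite{CT}.
\end{proof}

\section{A counter with dead time}\label{sec:counter}

Fix an integer $k\ge1$ and put $s=1/(1+kp)$. Let $G$ be geometric, with
$\Prob(G=j)=pd^{j-1}$ for $j\ge1$. Let $\eta\subset\Z$ be the stationary
renewal process whose spacings have the law of $k+G$. Its density is $sp$,
and we call its points \emph{registered}. Given $\eta$, for each $z\in\eta$
declare each of $z+1,\ldots,z+k$ to be an \emph{extra} of $z$, independently
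with probability $p$. Let $\xi$ consist of all registered points and extras.

\begin{lemma}[Recovering independent deletions]\label{lem:union}
The set $\xi$ is a Bernoulli$(p)$ set.
\end{lemma}
\begin{proof}
Condition on the registered points and extras to the left of a site $i$.
If a registered point lies in $[i-k,i-1]$, then $i$ is not registered and is
an extra with probability $p$. Otherwise $i$ is not an extra, and it is
registered with probability $p$ because $G$ is memoryless. In both cases
$i\in\xi$ with conditional probability $p$.
\end{proof}

\begin{lemma}[The registered points are a thinning]\label{lem:thin}
Let $0<d_0<1$ and $p_0=1-d_0$. Suppose that some $r\in(0,1)$ satisfies
\begin{equation}\label{eq:thin}
 r+\frac{d_0\,p}{p_0}\,r^{-k}\le d.
\end{equation}
Then there is a stationary set $\zeta$ of density $sp/p_0$ such that
deleting its points independently with probability $d_0$ produces the law
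of $\eta$.
\end{lemma}
\begin{proof}
The spacing of $\eta$ has generating function $g(t)=pt^{k+1}/(1-dt)$.
With $\gamma=d_0p/p_0$, define
\[
 f(t)=\frac{g(t)}{p_0+d_0g(t)}
 =\frac{p}{p_0}\,\frac{t^{k+1}}{1-dt+\gamma t^{k+1}}.
\]
The coefficients of $(1-dt+\gamma t^{k+1})^{-1}$ satisfy $y_0=1$ and
$y_j=dy_{j-1}-\gamma y_{j-k-1}$ for $j\ge1$, where $y_j=0$ for $j<0$.
We claim that $y_j\ge ry_{j-1}\ge0$. If this holds at all smaller indices,
then $y_{j-k-1}\le r^{-k}y_{j-1}$, and \eqref{eq:thin} gives the claim at $j$.

Thus $f$ has nonnegative coefficients, and
$g=\sum_{j\ge1}p_0d_0^{j-1}f^j$. In particular $p_0f\le g$ coefficientwise,
so the series for $f$ converges beyond $t=1$, and $f(1)=1$. Let $\zeta$ be
the stationary renewal process with spacing generating function $f$.
A spacing of its thinning is a geometric sum of independent spacings of
$\zeta$, and so has generating function $g$.
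\end{proof}

\section{Describing the extras and a general comparison}\label{sec:compare}

The number of extras attached to a registered point is independent of the
input. Information is lost only because an extra may fall in a later gap
than its registered point. We now bound that loss.

Let $h$ be the binary entropy function and put $\psi(q)=h(q)/q$, which is
nonnegative and decreasing on $(0,1]$. For an integer $V\ge1$ put
\[
 q_k(V)=\frac1{kV}\sum_{u=0}^{V-1}(k-u)_+
 =\begin{cases}1-(V-1)/(2k),&V\le k,\\ (k+1)/(2V),&V\ge k.\end{cases}
\]
Let $P_0(M),P_1(M),P_2(M)$ be the probabilities that $M$ consecutive sites
contain no, exactly one, and at least two registered points. Summing over
the position of the first registered point gives
\begin{equation}\label{eq:P}
 P_0(M)=\begin{cases}1-spM,&M\le k,\\ sd^{M-k},&M\ge k,\end{cases}
 \qquad
 P_1(M)=sp\sum_{i=1}^Md^{(i-1-k)_++(M-i-k)_+}.
\end{equation}
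Choose $B,\ell_1,\ell_2>0$. For $T\in\{1,2\}$ define a probability law $K_T$
on the nonnegative integers by
\begin{equation}\label{eq:K}
 -\log K_T(\sigma)=\alpha_T+\ell_T\one_{\{\sigma\ge1\}}+B(\sigma-1)_+,
 \qquad \alpha_T=\log\Bigl(1+\frac{e^{-\ell_T}}{1-e^{-B}}\Bigr).
\end{equation}
With $w=(1-d^k)/(kp)$, define the cost of a gap of $M\ge0$ sites by
\begin{align}
 F(M)={}&kp\bigl(\alpha_1P_1(M)+\alpha_2P_2(M)\bigr)
       +Bsp^2\sum_{u\ge0}(k-M-u)_+\notag\\
 &+sp^2\sum_{0\le u<\min(k,M)}(k-u)\,
   \E\Bigl[\ell_T-w\,\psi\bigl(q_k(\min(M,u+G))\bigr)\Bigr].\label{eq:F}
\end{align}
Inside the expectation, $T=1$ if $u+k+G\ge M$ and $T=2$ otherwise.
Put $\delta=\sup_MF(M)$.

\begin{lemma}[Removing the extras on one axis]\label{lem:axis}
Let $X\in\bits^n$, and let $\Gamma=(X,S_0)$ be independent of $(\eta,\xi)$.
If $m$ is the number of kept zeros, then
\[
 I(X;X[S_0,\xi])\le I(X;X[S_0,\eta])+\delta\,\E(m+1)+k\log(n+3).
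\]
\end{lemma}
\begin{proof}
Write $Y=X[S_0,\xi]$ and $Y'=X[S_0,\eta]$. Let $z_1<z_2<\cdots$ be the
registered points in $[1,n_1]$, and let $L_i$ be the number of extras of
$z_i$. List those extras in a uniformly random order. The \emph{shift}
$\sigma_{i,l}$ is the gap index of the $l$th extra minus that of $z_i$.

Extras of registered points $z\le0$ can affect only the sites $1,\ldots,k$.
Recording their gap indices takes entropy at most $k\log(n+3)$.
By \eqref{eq:gaps}, this record and $(Y',L,\sigma)$ determine $Y$.
Given $(\Gamma,\eta)$, the $L_i$ are independent $\Bin(k,p)$ variables, and
their number is determined by $Y'$. Hence $I(X;L\mid Y')=0$, and it suffices
to bound $I(X;\sigma\mid Y',L)$ by $\delta\,\E(m+1)$.

If $z_i$ is not the last registered point of its gap, all its shifts vanish,
since registered points are more than $k$ apart. If it is the last, let
$T_i=1$ when it is also the only one, and $T_i=2$ otherwise. These
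distinctions can be read from $Y'$. Lemma~\ref{lem:describe} gives
\begin{equation}\label{eq:split}
 I(X;\sigma\mid Y',L)\le
 \E\sum_{i\ \mathrm{last}}\sum_{l\le L_i}-\log K_{T_i}(\sigma_{i,l})
 -\Ent(\sigma\mid\Gamma,Y',L).
\end{equation}

\emph{The entropy term.} Keep only the variables
$\one_{\{\sigma_{i,1}\ge1\}}$ with $L_i\ge1$. Apply the chain rule, and
condition the $i$th term further on $\eta\setminus\{z_i\}$. Under that
conditioning the shifts of other points are independent of $\sigma_{i,1}$.
Therefore
\begin{equation}\label{eq:entropy}
 \Ent(\sigma\mid\Gamma,Y',L)\ge\E\sum_{i:L_i\ge1}h(\pi_i)
 =\E\sum_{i:L_i\ge1}\one_{\{\sigma_{i,1}\ge1\}}\psi(\pi_i),
\end{equation}
where $\pi_i=\Prob(\sigma_{i,1}\ge1\mid\Gamma,Y',L,\eta\setminus\{z_i\})$.

Let $z^-$ and $z^+$ be the registered neighbors of $z_i$. The product of the
two adjacent spacing probabilities is $p^2d^{z^+-z^--2k-2}$, wherever $z_i$
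lies in $[z^-+k+1,z^+-k-1]$. So $z_i$ is conditionally uniform on the
intersection of this interval with its gap. Let $V_i$ count the sites of the
gap that are at least $z^-+k+1$. If $z_i$ is $u$ sites before the last site
of the gap, its first listed extra leaves the gap with probability
$(k-u)_+/k$. The restriction imposed by $z^+$ can only remove the smallest
values of $u$. Thus $\pi_i\le q_k(V_i)$, and we may replace $\psi(\pi_i)$ by
$\psi(q_k(V_i))$ in the lower bound \eqref{eq:entropy}.

\emph{The contribution of one gap.} Condition on $\Gamma$ and consider a gap
of $M$ sites. A registered point has $kp$ extras on average, so the terms
$\alpha_T$ in \eqref{eq:split} give the first term of $F(M)$.

The number $(\sigma-1)_+$ counts the gaps lying strictly between a
registered point and its extra. Charge $B$ to each such gap. The expected
number of pairs enclosing our gap is at most
$sp^2\sum_{u\ge0}(k-M-u)_+$. This gives the second term.

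Finally, the site $u$ steps before the last site of the gap is registered
with probability $sp$. If $u<k$, it is then the last registered point of the
gap. The preceding spacing has the law of $k+G$, so $V_i=\min(M,u+G)$, and
$T_i=1$ exactly when $u+k+G\ge M$. The point has on average $p(k-u)$ extras
with positive shift. The probability that $L_i\ge1$ and $\sigma_{i,1}\ge1$
is $(1-d^k)(k-u)/k=wp(k-u)$. The terms $\ell_T$ and the bound
\eqref{eq:entropy} therefore give the last term of $F(M)$. Sum over the
$m+1$ gaps.
\end{proof}

\begin{theorem}[General comparison]\label{thm:generic}
If \eqref{eq:thin} holds, then
\begin{equation}\label{eq:generic}
 \frac{C(d)}{1-d}\le s\,\frac{C(d_0)}{1-d_0}
 +\frac{1+s}{2}\,\frac{\delta}{\log2}.
\end{equation}
\end{theorem}
\begin{proof}
Take independent copies $(\eta_b,\xi_b)$, $b\in\bits$, independent of $X$.
By Lemma~\ref{lem:union}, $Y=X[\xi_0,\xi_1]$ is the output of $W_d$. Put
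$Y''=X[\eta_0,\eta_1]$. Apply Lemma~\ref{lem:axis} first to the ones and then
to the zeros. The expected total number of gaps is $\E(pn_0+spn_1)+2$.
In the opposite order it is $\E(pn_1+spn_0)+2$. Averaging the two resulting
inequalities gives
\[
 I(X;Y)\le I(X;Y'')+\tfrac12(1+s)pn\delta+O(\log n).
\]
By Lemma~\ref{lem:thin}, $Y''$ can be generated by forming
$Z=X[\zeta_0,\zeta_1]$ and passing $Z$ through $W_{d_0}$. Since
$\E|Z|=spn/p_0$, data processing and Lemma~\ref{lem:random} give
$I(X;Y'')\le(spn/p_0)(\log2)C(d_0)+o(n)$. Maximize over $X$, divide by
$pn\log2$, and let $n\to\infty$.
\end{proof}

\section{The two-sided estimate}\label{sec:second}

\subsection{The lower bound}
Here we keep one survivor in each of a fixed sequence of cells. This loses
more information than the counter does, but it shortens the input further.

\begin{proof}[Proof of \eqref{eq:second-lower}]
Fix $k$, and put $d'=d^{1/k}$ and $p'=1-d'$, so that $kp'\le\lambda$.
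Let $\xi_0,\xi_1$ be independent Bernoulli$(p')$ sets. Partition each axis
into the cells $\{jk+1,\ldots,jk+k\}$. In each cell that meets $\xi_b$,
register one of its points of $\xi_b$ uniformly at random and call the others
extras. A cell has a registered point with probability $1-d$. By symmetry,
the position of that point is uniform and independent of its number of
extras.

Consequently the registered set $\eta_b$ arises from a set $\zeta_b$, having
one uniform site in every cell, by deletion with probability $d$. Since
$\E|X[\zeta_0,\zeta_1]|=n/k$, Lemma~\ref{lem:random} gives
\[
 I(X;X[\eta_0,\eta_1])\le(n/k)(\log2)C(d)+o(n).
\]

Restore the extras one axis at a time, as in Lemma~\ref{lem:axis}. Their
numbers again carry no information. The extras of a registered point beyond
$n_b$ cost $O(\log n)$. Shifts may now have either sign. Describe all of them
with the law $K(\sigma)=\frac{1-\lambda}{1+\lambda}\lambda^{|\sigma|}$, and
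omit the entropy term in \eqref{eq:split}.

A cell has at most $\binom k2p'^2\le\lambda kp'/2$ extras on average, so the
expected total is at most $\lambda p'n/2+O(1)$. A boundary between gaps
splits at most one cell. The expected number of pairs of points that it
separates in that cell is at most $(kp')^2/4\le\lambda^2/4$. The two steps
together have at most $p'n+2$ boundaries on average. Hence the expected sum
of all $|\sigma|$ is at most $\lambda^2(p'n+2)/4$. For $\lambda\le1/2$ we
have $\log\frac{1+\lambda}{1-\lambda}\le2.2\lambda$. Letting $n\to\infty$
gives
\[
 (\log2)C(d')\le\frac{(\log2)C(d)}k
 +p'\lambda^2\Bigl(1.1+\frac14\log\frac1\lambda\Bigr).
\]
Multiply by $k$ and let $k\to\infty$. Then $kp'\to\lambda$ and
$kC(d')\to c_*\lambda$.
\end{proof}

\subsection{The upper bound}
For $M\ge1$, let $R_1,\ldots,R_M$ be independent Poisson variables of mean
$\lambda=\log(1/d)$. Put $N=\sum_iR_i$ and $N'=|\{i:R_i\ge1\}|$, and let
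$Q_M(\cdot\mid N)$ be the conditional law of $N'$.

\begin{lemma}[Undoing repetitions]\label{lem:undo}
There is a conditional law $K$, not depending on $M$, such that
\[
 \E\log\frac{Q_M(N'\mid N)}{K(N'\mid N)}
 \le\frac{\lambda+\lambda^2+M\lambda^3}{2}.
\]
\end{lemma}
\begin{proof}
Given $N$, the variable $N'$ counts the occupied boxes when $N$ balls are
thrown into $M$ boxes. Thus
$Q_M(j\mid N)=S(N,j)\,M(M-1)\cdots(M-j+1)/M^N$, where $S(N,j)$ is a Stirling
number of the second kind. The same formula defines a probability law for
every real $M>N-1$. For $N\ge2$, let $K$ be this law with $(N-1)/p$ in place
of $M$. For $N\le1$ we have $N'=N$, and we let $K$ be that point mass.
With $J=N-N'$, the logarithm in the statement equals
\[
 \sum_{i=1}^{N'-1}\Bigl[\log\Bigl(1-\frac iM\Bigr)
 -\log\Bigl(1-\frac{ip}{N-1}\Bigr)\Bigr]+J\log\frac{N-1}{pM},
\]
where both parts are zero if $N\le1$.

Convexity gives $-\log(1-tp)\le t\lambda$ for $0\le t\le1$. The sum is
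therefore at most $-N'(N'-1)/(2M)+\lambda N'/2$. Since $N'$ has law
$\Bin(M,p)$, this bound has expectation $Mp(\lambda-p)/2+p^2/2$.

Next, $J=\sum_i(R_i-1)_+$. With $a=\Prob(R_1\ge2)\le\lambda^2/2$,
independence gives
\[
 \E J=M(\lambda-p),\qquad
 \E[J(N-1)]=M\bigl(M\lambda(\lambda-p)+a\bigr).
\]
Jensen's inequality for the law weighted by $J$ now yields
\[
 \E\Bigl[J\log\frac{N-1}{pM}\Bigr]
 \le M(\lambda-p)\log\Bigl[\frac\lambda p
   \Bigl(1+\frac{a}{M\lambda(\lambda-p)}\Bigr)\Bigr]
 \le M(\lambda-p)\log\frac\lambda p+\frac\lambda2.
\]
Add the two estimates and use $p\le\lambda$, $\lambda-p\le\lambda^2/2$, and
$\log(\lambda/p)\le\lambda/2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:second-upper}]
Repeat each bit of $X\in\bits^n$ an independent Poisson$(\lambda)$ number of
times, and call the result $\widetilde Y$. As observed in~\cite{MD}, the same
law results from Poisson$(\lambda/(1-d'))$ repetition followed by $W_{d'}$.
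Lemma~\ref{lem:random}, with $d'$ arbitrarily close to one, gives
$I(X;\widetilde Y)\le(\log2)c_*\lambda n+o(n)$.

Keeping a single copy of each input bit that appears in $\widetilde Y$
produces an output $Y$ of $W_d$. Do this first for the ones, obtaining
$Y^{(1)}$. Then
\[
 I(X;Y^{(1)})\le I(X;\widetilde Y)+I(X;Y^{(1)}\mid\widetilde Y).
\]
Let $\Gamma$ consist of $X$ and the multiplicities of its zeros. Given
$\Gamma$, the output zeros divide the input ones into gaps. The words
$\widetilde Y$ and $Y^{(1)}$ list the counts $N$ and $N'$ of these gaps, and
distinct gaps are conditionally independent. By Lemmas~\ref{lem:describe}
and~\ref{lem:undo}, a gap of $M\ge1$ sites contributes at most
$(\lambda+\lambda^2+M\lambda^3)/2$ to the conditional information. An empty
gap contributes nothing.

Repeat the argument for the zeros to pass from $Y^{(1)}$ to $Y$. The two
steps involve $n$ sites and, on average, at most $\lambda n+2$ gaps. Hence
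$I(X;Y)\le I(X;\widetilde Y)+n(\lambda^2/2+\lambda^3)+O(1)$.
\end{proof}

\section{The parameters and completion of the proof}\label{sec:complete}

We take $d_0=7/10$ and use two sets of parameters.
\begin{center}
\begin{tabular}{ccccccccc}
\toprule
 &$k$&$p$&$s$&$B$&$\ell_1$&$\ell_2$&$\alpha_1\le$&$\alpha_2\le$\\
\midrule
(a)&$1$&$1/15$&$15/16$&$1.7$&$1.4$&$2.7$&$0.2637$&$0.0791$\\
(b)&$k\ge6$&$1/(8k)$&$8/9$&$1$&$2.18$&$2.9$&$0.1646$&$0.0835$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proposition}[Concrete parameters]\label{prop:concrete}
Condition \eqref{eq:thin} holds in both cases. In case \textup{(a)},
$\delta\le1.7/240$. In case \textup{(b)},
$\limsup_{k\to\infty}\delta\le1.56/144$.
\end{proposition}
\begin{proof}
In (a), take $r=1/2$ and note that $1/2+14/45\le14/15$. In (b), take
$r=1-1/k$. Then \eqref{eq:thin} reduces to $(1-1/k)^{-k}\le3$, which holds
for $k\ge6$. The bounds on $\delta$ are proved in
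Appendices~\ref{app:one} and~\ref{app:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:anchors}, $(\log2)C(0.7)/0.3\le0.153717$.
Theorem~\ref{thm:generic} with parameters (a) gives
\[
 (\log2)\frac{C(14/15)}{1/15}
 \le\frac{15}{16}(0.153717)+\frac{31}{32}\cdot\frac{1.7}{240}
 <0.1510<0.218\log2.
\]
With parameters (b) and $k\to\infty$, it gives
\[
 (\log2)c_*\le\frac89(0.153717)+\frac{17}{18}\cdot\frac{1.56}{144}
 <0.1469<0.212\log2.
\]
If $p\le0.01$, then $\lambda\le p+0.504p^2$, and \eqref{eq:second-upper}
gives $C(d)\le0.212p+0.9p^2$. If $p>0.01$, the minimum in \eqref{eq:kappa}
is $0.218$. Together with \eqref{eq:anchors} and monotonicity, these facts
prove (iii).

Lemma~\ref{lem:block} gives the first inequality in (i). For the second, put
$v=nd(1-d)$. In every range of \eqref{eq:kappa} we have
$1/4-\kappa(d)\ge d/40$. Maximizing over $v$ gives
\[
 \beta_n-n(1-d)\bigl(\tfrac14-\kappa(d)\bigr)\le\beta_n-\frac v{40}
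 \le\frac12\log_2\frac{40\pi}{\log2}+\frac1{480}<4.
\]
Fano's inequality gives $(1-P_e)nR_n\le I(X;Y)/\log2+1$, which proves (ii).
Part (iv) follows because $\beta_n/n\to0$.
\end{proof}

\section{Consequences, limitations, and further work}

Corollary~\ref{cor:order} shows that extending a bound linearly from $d_0$
must lose, even if $C(d_0)$ is known exactly. As $d_0\uparrow1$, the
resulting coefficient exceeds $c_*$ by at least $(c_*/2-o(1))(1-d_0)$.
Theorem~\ref{thm:generic} recovers part of this loss from any bound on
$C(d_0)$, however that bound was proved.

The numerical statements depend on \eqref{eq:anchors}, whose computation we
have not repeated. Condition \eqref{eq:thin} also holds for $d_0=13/20$, so
Soysal's formally verified value alone gives $c_*<0.238$.
Theorems~\ref{thm:second} and~\ref{thm:generic} depend on neither
computation. The arguments of this paper have not been formalized.

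We do not determine $c_*$. With the lower bound of~\cite{RC}, our result
gives $0.1221\le c_*\le0.212$. We also do not prove that the ratio in
Corollary~\ref{cor:order} converges, and we do not improve the capacity
bounds of~\cite{Pap} for $d<14/15$. One source of loss is that
Lemma~\ref{lem:axis} allows arbitrary gaps, although actual gaps are produced
by random deletions. Using that randomness might lower $\delta$.

\appendix

\section{The gap cost for parameters (a)}\label{app:one}

Here $d=14/15$, $w=1$, $sp=1/16$, and $sp^2=1/240$. We show that
$\Phi(M)=240F(M)\le1.7$. Directly, $\Phi(0)=1.7$ and
$\Phi(1)=\alpha_1+\ell_1<1.67$. For $M\ge2$,
\[
 \Phi(M)=16(\alpha_1P_1+\alpha_2P_2)+2.7-1.3d^{M-2}-A(M),
 \qquad A(M)=\sum_{v=1}^{M-1}d^v(\psi_{v+1}-\psi_v),
\]
where $\psi_v=\psi(1/v)=v\log v-(v-1)\log(v-1)$. The increment
$\psi_{v+1}-\psi_v$ is a second difference of $x\log x$. It is at least
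$1/v$ by convexity of $1/x$, and it equals $2\log2$ at $v=1$.

For $2\le M\le5$, use $16(P_1+P_2)\le M$ and $A(M)\ge2d\log2$ to get
\[
 \Phi(M)\le1.3185+1.66-1.293<1.7.
\]

For $M\ge6$, we have $A(M)\ge0.36+\log15-15d^M/M$. By \eqref{eq:P},
$16P_0=15d^{M-1}$ and $16P_1\le Md^{M-3}$. Substitution gives
\[
 \Phi(M)\le0.898+d^M\bigl(0.2271M-2.763+15/M\bigr).
\]
On $6\le M\le11$ the bracket is convex, and it is at most $1.1$ at both
endpoints. Since $d^6<0.6611$, we get $\Phi(M)<1.63$ there. For $M\ge11$ the
bracket is at most $0.2271(M-6)$, and
$(M-6)d^M\le d^6/(e\log(15/14))<3.526$. Hence $\Phi(M)<1.699$.

\section{The gap cost for parameters (b)}\label{app:limit}

\subsection{The limiting function}
Put $\tau=kp=1/8$. Let $v$ have density $2(1-v)$ on $[0,1]$, let $\Theta$ be
an independent exponential variable of mean one, and put $U=\tau v+\Theta$.
For $y\ge\tau$,
\[
 \Prob(U\ge y)=De^{-y},\qquad D=2(e^\tau-1-\tau)/\tau^2=1.04300\ldots.
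\]
Define the increasing function $\chi$ by $\chi(y)=\psi(1-4y)$ for
$0\le y\le\tau$ and $\chi(y)=\psi(1/(16y))$ for $y\ge\tau$.

Take any sequence $M_k$, and pass to a subsequence along which
$pM_k\to\Lambda\in[0,\infty]$. We have $sp^2k(k+1)/2\to1/144$ and
$w\to8(1-e^{-1/8})>0.94$. Under weights proportional to $k-u$, the pair
$(u/k,pG)$ converges in law to $(v,\Theta)$. The bounded terms of
\eqref{eq:F} converge, and Fatou's lemma applies to the term containing
$\psi$. Writing $t=8\Lambda$, we obtain
$\limsup144F(M_k)\le\Phi(\Lambda)$, where
\[
 \Phi(\Lambda)=18(\alpha_1P_1+\alpha_2P_2)+(1-t)_+^2
 +\E\bigl[\one_{\{v<t\}}\bigl(\ell_T-0.94\,\chi(\min(\Lambda,U))\bigr)\bigr].
\]
Here $T=1$ exactly when $U+\tau\ge\Lambda$, and $P_0,P_1,P_2$ now denote the
limits obtained from \eqref{eq:P}. The value at $\Lambda=\infty$ is the limit
of the finite values. It remains to prove $\Phi(\Lambda)\le1.56$ for finite
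$\Lambda$.

\subsection{Short gaps}
Suppose that $\Lambda\le1/8$. Then $P_1=t/9$, $P_2=0$, $T=1$, and
$\Prob(v<t)=2t-t^2$. Whatever the value of $v$, we have $U\ge\Lambda$ with
probability at least $1-t/8$. With $g(t)=t\,h(t/2)$, it follows that
\[
 \Phi(\Lambda)\le\phi(t):=1+1.18(2t-t^2)+0.3292t-1.88(1-t/8)g(t).
\]
On $(0,1]$,
\[
 g'(t)=h(t/2)+\frac t2\log\frac{2-t}t\le\log2+\frac1e,
 \qquad g''(t)=\log\frac{2-t}t-\frac1{2-t}\ge-\frac1{2-t}.
\]
Thus $((1-t/8)g)''\ge-7/8-(\log2+1/e)/4>-1.15$, and $\phi$ is concave.
At $t=0.54$ we have $h(0.27)=0.58325\ldots$, $\phi<1.556$, and
$|\phi'|<0.005$. The tangent at that point gives $\phi<1.559$ on $[0,1]$.

\subsection{The entropy term for longer gaps}
For $\Lambda\ge1/8$ put $A(\Lambda)=\E\,\chi(\min(\Lambda,U))$. The function
\[
 \psi(q)+\log q=1-\sum_{j\ge1}\frac{q^j}{j(j+1)}
\]
is concave, so on $(0,1/2]$ it is at least $1-2(1-\log2)q$. For $y\ge1/8$
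this gives
\[
 \chi(y)\ge\chi(1/8)+\int_{1/8}^y
 \Bigl(\frac1z+\frac{0.0383}{z^2}\Bigr)\mathrm dz.
\]
Also $\chi(1/16)>0.7497$ and $\chi(1/8)-\chi(1/16)>0.6365$. Moreover,
\[
 \Prob(U\ge1/16)\ge1-\tfrac18\E(\tfrac12-v)_+>0.97,
 \qquad \Prob(U\ge1/8)>0.92.
\]
Since $0.97(0.7497)+0.92(0.6365)>1.31$, we conclude that
\begin{equation}\label{eq:A}
 A(\Lambda)\ge1.31+D\,\mathcal J(\Lambda),\qquad
 \mathcal J(\Lambda)=\int_{1/8}^\Lambda e^{-z}
 \Bigl(\frac1z+\frac{0.0383}{z^2}\Bigr)\mathrm dz.
\end{equation}

\subsection{Intermediate and long gaps}
If $1/8\le\Lambda\le1/4$, then $P_1+P_2\le8\Lambda/9$ and
$\Prob(T=2)\le\Lambda-1/8$. By \eqref{eq:A},
$A(\Lambda)\ge1.31+3(\Lambda-1/8)$. Therefore
\[
 \Phi(\Lambda)\le2.6336\Lambda+2.18-1.2314-2.1(\Lambda-1/8)<1.35.
\]

If $\Lambda\ge1/4$, then $\Prob(T=1)=De^{\tau-\Lambda}$ and
\[
 P_0=\tfrac89e^{\tau-\Lambda},\qquad
 P_1=\tfrac89e^{-\Lambda}\bigl[(\Lambda+2-2\tau)e^{2\tau}-2e^\tau\bigr].
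\]
Substituting these formulas and \eqref{eq:A} gives
\[
 \Phi(\Lambda)\le\Psi(\Lambda):=3.1716+e^{-\Lambda}(1.667\Lambda-2.389)
 -0.9804\,\mathcal J(\Lambda).
\]
The function
\[
 e^\Lambda\Psi'(\Lambda)=4.056-1.667\Lambda
 -0.9804\Bigl(\frac1\Lambda+\frac{0.0383}{\Lambda^2}\Bigr)
\]
is concave. On $[2.15,2.16]$ it decreases from a value in $(0,0.008)$ to a
negative value. The maximum of $\Psi$ on $[1/4,\infty)$ is therefore attained
at $1/4$ or in that interval, and in the latter case it is at most
$\Psi(2.15)+10^{-4}$.

In terms of $E_1(y)=\int_y^\infty e^{-z}z^{-1}\,\mathrm dz$, integration by
parts gives
\[
 \mathcal J(\Lambda)=0.9617\bigl(E_1(1/8)-E_1(\Lambda)\bigr)
 +0.0383\bigl(8e^{-1/8}-e^{-\Lambda}/\Lambda\bigr).
\]
The series $E_1(y)=-\gamma_{\mathrm E}-\log y-\sum_{j\ge1}(-y)^j/(j\,j!)$,
with $\gamma_{\mathrm E}$ Euler's constant, yields
\[
 E_1(1/8)=1.62342\ldots,\qquad E_1(1/4)=1.04428\ldots,\qquad
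 E_1(2.15)=0.03980\ldots.
\]
Hence $\mathcal J(1/4)>0.70$ and $\mathcal J(2.15)>1.791$. These give
$\Psi(1/4)<0.96$ and $\Psi(2.15)<1.556$, so $\Phi(\Lambda)<1.56$ in this
range as well.

\end{document}
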